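# A short proof of consistency and false discovery rate control for single-index modulated multiple testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In large-scale multiple testing, a hypothesis may carry a preliminary $p$-value in addition to the primary one. The single-index modulated (SIM) procedure of Du and Zhang projects this pair onto the direction that yields the most rejections. They showed that the selected direction is consistent, that the false discovery rate is estimated conservatively, and that it is controlled asymptotically. We give a short proof of all three theorems under weaker conditions. By Slutsky's theorem, the empirical distribution functions converge along every convergent sequence of thresholds and directions. Each theorem then follows by passing to the limit along a subsequence. Convergence of the data-driven thresholds is not needed, and all Lipschitz conditions are removed.

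## 1. Introduction

Studies in genomics and imaging routinely test thousands of hypotheses, and the false discovery rate (FDR) [1] is the usual measure of error. Side information is often available for each test. It has been used to weight the $p$-values [8] and to filter the hypotheses before testing [4]. Du and Zhang [6] express it as a second $p$-value, which may depend on the first, and combine the two into a single index. Their SIM procedure estimates the null distribution of the index by reflection, following [13], and selects the projection direction that maximizes the number of rejections.

The same data thus determine the direction, the null distribution and the threshold. Theorems 1–3 of [6] show that the procedure is nevertheless asymptotically valid. Their proof has five lemmas. It establishes a two-parameter Glivenko–Cantelli theorem on a grid of quantile curves, and then convergence of the thresholds and of the null proportion, and conservativeness of the FDR estimate, each uniformly over all directions. Lipschitz conditions finally transfer the bounds from the estimated direction to the optimal one. Maximizing the number of rejections has also been studied for weights [15, 9, 7] and for rectangular rejection regions [5]. Those works concern other procedures, and we know of no proof of the three theorems besides the original.

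Our argument avoids the uniform estimates. It uses two facts about a threshold defined as the supremum of a feasible set: its limit points are feasible for the population problem, and it eventually exceeds every strictly feasible point. Applied at the selection level, these facts give consistency of the direction. Applied at the testing level, they give FDR control. The only probabilistic input is one lemma, which follows from tightness and Slutsky's theorem.

The ingredients are classical. The two facts are the usual stability argument for constrained maximization, as in Berge's maximum theorem [2] and in stochastic programming [11, Chapter 5]. Deriving convergence over half-spaces from weak convergence goes back at least to Ranga Rao [10]. Keeping the threshold away from zero by a strictly feasible point, and then applying Fatou's lemma, is the method of Storey, Taylor and Siegmund [12]. That method is also used in [6], as is a subsequence argument for the direction. Our contribution is to show that these ideas alone prove the three theorems.

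Section 2 recalls the procedure, Section 3 states the theorems, and Section 4 comments on their scope. Appendix A contains the conditions and the complete proofs. Appendix B checks that the conditions of [6] imply ours.

## 2. Overview of the SIM procedure

### 2.1. The single index and the optimal direction

Consider $m$ null hypotheses, of which $m_0$ are true. As in [6], the $i$th bivariate $p$-value $(p_{i1},p_{i2})\in(0,1)^2$ has density $f_0$ if the null is true and density $f_1$ otherwise. Let $\Phi$ be the standard normal distribution function. For $\theta\in[0,\pi/2]$, put

$$
z_i=\bigl(\Phi^{-1}(p_{i1}),\Phi^{-1}(p_{i2})\bigr)^T,\qquad u_\theta=(\cos\theta,\sin\theta)^T,\qquad p_i(\theta)=\Phi(u_\theta^Tz_i).
$$

Let $F_0(t,\theta)$ and $F_1(t,\theta)$ be the distribution functions of the index under $f_0$ and $f_1$. They are continuous in $t\in[0,1]$, because the pair has a density. Write $F=\pi_0F_0+\pi_1F_1$, where $\pi_0$ is the limiting proportion of true nulls and $\pi_1=1-\pi_0$.

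Let $R(t,\theta)=\#\{i:p_i(\theta)\le t\}$, and let $V(t,\theta)$ be the same count among the true nulls. Define

$$
\mathrm{FDP}(t,\theta)=\frac{V(t,\theta)}{R(t,\theta)\vee1},\qquad \mathrm{FDR}(t,\theta)=E\{\mathrm{FDP}(t,\theta)\}.
$$

Fix a selection level $\alpha'\in(0,1)$ and a testing level $\alpha\in(0,1)$. The population threshold and the optimal direction are

$$
t^*(\theta)=\max\{t\in[0,1]:F_0(t,\theta)\le\alpha'F(t,\theta)\},\qquad
\theta_0=\arg\max_\theta F(t^*(\theta),\theta).
$$

### 2.2. Procedure for estimating and controlling FDR

Let $N(s,\theta)=\#\{i:p_i(\theta)\ge s\}$ and $D(\theta)=N(1/2,\theta)+\#\{i:p_i(\theta)>1/2\}$. The nonparametric estimator of the null distribution (method II of [6]) is

$$
\widehat F_0(t,\theta)=
\begin{cases}
N(1-t,\theta)/D(\theta), & 0\le t\le1/2,\\
1-N(t,\theta)/D(\theta), & 1/2<t\le1.
\end{cases}
\tag{2.1}
$$

For $a>0$, define the threshold

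$$
T(a,\theta)=\sup\bigl\{t\in[0,1]:\widehat F_0(t,\theta)\le a\{R(t,\theta)\vee1\}/m\bigr\}.
\tag{2.2}
$$

The set in (2.2) contains $t=0$. The estimated direction is any measurable choice of

$$
\hat\theta\in\arg\max_\theta R\bigl(T(\alpha',\theta),\theta\bigr).
\tag{2.3}
$$

Next, a value $\hat\lambda$ is selected from a fixed finite set $\Lambda\subset(0,1/2]$. We allow any measurable data-driven rule, including the algorithm in Section 4.3 of [6]. Put

$$
\hat\pi_0=\frac{1-R(\hat\lambda,\hat\theta)/m}{1-\widehat F_0(\hat\lambda,\hat\theta)},\qquad
\widehat{\mathrm{FDR}}(t,\hat\theta)=\frac{\hat\pi_0\widehat F_0(t,\hat\theta)}{\{R(t,\hat\theta)\vee1\}/m}.
$$

The procedure rejects the hypotheses with $p_i(\hat\theta)\le\hat t_\alpha$, where

$$
\hat t_\alpha=\sup\{t:\widehat{\mathrm{FDR}}(t,\hat\theta)\le\alpha\}=T(\alpha/\hat\pi_0,\hat\theta).
\tag{2.4}
$$

Conventions for zero denominators are immaterial, since these denominators are positive for large $m$ in every limit taken below.

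## 3. Asymptotic justification

Conditions (A1)–(A3) are listed in Appendix A. They express weak dependence, the symmetry and support assumptions behind (2.1), and identifiability of $\theta_0$. All limits are taken as $m\to\infty$.

The first theorem concerns the selected direction.

**Theorem 1.** *Under* (A1)–(A3), *$\hat\theta\to\theta_0$ almost surely.*

The second says that the FDR estimate is conservative at all thresholds bounded away from zero simultaneously.

**Theorem 2.** *Assume* (A1)–(A3), *and let $\delta\in(0,1]$ satisfy $F(\delta,\theta_0)>0$. With probability one,*

$$
\liminf_{m\to\infty}\ \inf_{t\ge\delta}\bigl\{\widehat{\mathrm{FDR}}(t,\hat\theta)-\mathrm{FDR}(t,\theta_0)\bigr\}\ge0,
$$

$$
\liminf_{m\to\infty}\ \inf_{t\ge\delta}\bigl\{\widehat{\mathrm{FDR}}(t,\hat\theta)-\mathrm{FDP}(t,\theta_0)\bigr\}\ge0.
$$

The third gives FDR control for the whole procedure. To state it, define

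$$
\bar\pi_0(\lambda)=\frac{1-F(\lambda,\theta_0)}{1-F_0(\lambda,\theta_0)}
=\pi_0+\pi_1\frac{1-F_1(\lambda,\theta_0)}{1-F_0(\lambda,\theta_0)}\ \ge\ \pi_0.
\tag{3.1}
$$

**Theorem 3.** *Assume* (A1)–(A3). *Suppose that for each $\lambda\in\Lambda$ there is $t_\lambda\in(0,1]$ with*

$$
\bar\pi_0(\lambda)F_0(t_\lambda,\theta_0)<\alpha F(t_\lambda,\theta_0).
\tag{3.2}
$$

*Then $\limsup_m\mathrm{FDP}(\hat t_\alpha,\hat\theta)\le\alpha$ almost surely, and*

$$
\limsup_{m\to\infty}E\{\mathrm{FDP}(\hat t_\alpha,\hat\theta)\}\le\alpha.
$$

**Remark 1.** By Proposition 1 in Appendix B, these statements contain Theorems 1–3 of [6]. Inequality (3.2) is the hypothesis $\widehat{\mathrm{FDR}}{}^\infty_\lambda(t_\lambda,\theta_0)<\alpha$ made there. Two points of notation differ. We write the limits in their Theorem 2 as lower limits, since convergence of $\hat\pi_0$ is not assumed. Also, the threshold in their Theorem 3 is printed with subscript $\alpha'$, whereas their procedure and proof use $\alpha$, as we do.

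## 4. Discussion

The proof never identifies the limit of a threshold. For this reason the derivative condition that [6] imposes uniformly over all directions reduces to strict feasibility in the single direction $\theta_0$.

Two variants need no new argument. The form of $\widehat F_0$ matters only for the third limit in Lemma 1, so the theorems hold for any estimator that has this limit. This includes the parametric estimator of [6] whenever it is uniformly consistent. One may also maximize in (2.3) over a grid whose mesh tends to zero; it suffices to replace $\theta_0$ in (A.3) by the nearest grid point.

The argument gives no rate of convergence, and it retains the support assumption $F_1(1/2,\theta)=1$ of [6]. It also relies on weak dependence. Related reflection-based thresholds can lose FDR control under strong dependence [14].

## Appendix A: Proofs of main results

### Conditions

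**(A1)** $0<\pi_0<1$, and for each fixed $(t,\theta)$, almost surely, $V(t,\theta)/m\to\pi_0F_0(t,\theta)$ and $R(t,\theta)/m\to F(t,\theta)$.

**(A2)** $F_0(t,\theta)+F_0(1-t,\theta)=1$ and $F_1(1/2,\theta)=1$ for all $t$ and $\theta$.

**(A3)** The maximizer $\theta_0$ of $F(t^*(\theta),\theta)$ exists and is unique. Every neighborhood of $t^*(\theta_0)$ contains a point $t$ with $F_0(t,\theta_0)<\alpha'F(t,\theta_0)$.

Taking $t=1$ in (A1) gives $m_0/m\to\pi_0$.

We write $\Rightarrow$ for convergence in distribution and use two textbook facts [3]. A tight sequence of random vectors has a subsequence that converges in distribution (Prokhorov). If $Z_m\Rightarrow Z$, the constants $c_m$ tend to $c$, and $g$ is continuous, then $g(Z_m,c_m)\Rightarrow g(Z,c)$ (Slutsky).

Both lemmas below also apply when $m$ runs through a subsequence. The sequences in them may depend on the data.

**Lemma 1.** *Under* (A1) *and* (A2), *there is an event $\Omega_0$ of probability one on which, for every sequence $(t_m,\theta_m)\to(t,\theta)$,*

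$$
\frac{R(t_m,\theta_m)}m\to F(t,\theta),\qquad
\frac{V(t_m,\theta_m)}m\to\pi_0F_0(t,\theta),\qquad
\widehat F_0(t_m,\theta_m)\to F_0(t,\theta).
$$

*Proof.* Let $Q$ be a countable dense subset of $[0,\pi/2]$ containing both endpoints. Let $\Omega_0$ be the event that the limits in (A1) hold for all directions in $Q$ and all rational $t$. Fix data in $\Omega_0$. Draw $Z_m$ uniformly from $z_1,\dots,z_m$, and let $Z^*$ be the $z$-vector of a pair with density $\pi_0f_0+\pi_1f_1$.

For $\varphi\in Q$ we have $u_\varphi^TZ_m\Rightarrow u_\varphi^TZ^*$, because the distribution functions converge on a dense set. The cases $\varphi=0$ and $\varphi=\pi/2$ show that $(Z_m)$ is tight. So every subsequence has a further subsequence along which $Z_m\Rightarrow Z$ for some $Z$. The variables $u_\varphi^TZ$ and $u_\varphi^TZ^*$ have the same law for $\varphi\in Q$, and hence, letting $\varphi\to\theta$, for $\varphi=\theta$. Slutsky's theorem gives

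$$
\Phi(u_{\theta_m}^TZ_m)-t_m\ \Rightarrow\ \Phi(u_\theta^TZ^*)-t.
\tag{A.1}
$$

The limit does not depend on the subsequence, so (A.1) holds along the whole sequence.

The left side of (A.1) is at most zero with probability $R(t_m,\theta_m)/m$, and the right side has no atom at zero. This proves the first limit, and also its version with $p_i(\theta_m)<t_m$ in place of $p_i(\theta_m)\le t_m$. Drawing $Z_m$ from the true nulls only, with $Z^*$ generated by $f_0$, proves the second limit.

Finally, if $s_m\to s\ge1/2$, the first limit and (A2) give

$$
N(s_m,\theta_m)/m\to1-F(s,\theta)=\pi_0\{1-F_0(s,\theta)\}=\pi_0F_0(1-s,\theta).
$$

In the same way $D(\theta_m)/m\to2\{1-F(1/2,\theta)\}=\pi_0$. Substitution in either line of (2.1) proves the third limit. ∎

From now on the data are fixed in $\Omega_0$, except when an expectation is taken.

**Lemma 2.** *Assume* (A1) *and* (A2), *and let $a_m\to a\in(0,\infty)$ and $\theta_m\to\theta$.*

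(i) *If $T(a_m,\theta_m)\to\tau$, then $F_0(\tau,\theta)\le aF(\tau,\theta)$.*

(ii) *If $F_0(t,\theta)<aF(t,\theta)$, then $T(a_m,\theta_m)\ge t$ for all large $m$.*

*Proof.* For (i), choose $t_m$ in the set defining $T(a_m,\theta_m)$, within $1/m$ of its supremum. Then $t_m\to\tau$, and Lemma 1 lets us pass to the limit in

$$
\widehat F_0(t_m,\theta_m)\le a_m\{R(t_m,\theta_m)\vee1\}/m.
\tag{A.2}
$$

For (ii), Lemma 1 shows that (A.2) holds with $t_m=t$ for all large $m$. ∎

**Proof of Theorem 1.** Let $\theta$ be a limit point of $\hat\theta$. Pass to a subsequence along which $\hat\theta\to\theta$ and $T(\alpha',\hat\theta)\to\tau$. By Lemma 2(i), $\tau\le t^*(\theta)$.

Take any $t$ with $F_0(t,\theta_0)<\alpha'F(t,\theta_0)$. By Lemma 2(ii) and (2.3), for large $m$,

$$
R(t,\theta_0)\le R\bigl(T(\alpha',\theta_0),\theta_0\bigr)\le R\bigl(T(\alpha',\hat\theta),\hat\theta\bigr).
\tag{A.3}
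$$

Dividing by $m$ and applying Lemma 1 to the outer terms gives

$$
F(t,\theta_0)\le F(\tau,\theta)\le F(t^*(\theta),\theta).
$$

By (A3) we may let $t\to t^*(\theta_0)$. Thus $\theta$ maximizes $F(t^*(\cdot),\cdot)$, so $\theta=\theta_0$. A bounded sequence with only one limit point converges to it. ∎

Since $F_0(\lambda,\theta_0)\le1/2$ for $\lambda\in\Lambda$, Theorem 1 and Lemma 1 show that

$$
\hat\pi_0\to\bar\pi_0(\lambda)\ge\pi_0\quad\text{along any subsequence on which }\hat\lambda=\lambda.
\tag{A.4}
$$

**Proof of Theorem 2.** Consider either of the two infima, and choose $t_m\in[\delta,1]$ attaining it to within $1/m$. Pass to a subsequence that realizes the lower limit, and along which $t_m\to t$ and $\hat\lambda=\lambda$ is constant. Put $r=F_0(t,\theta_0)/F(t,\theta_0)$, whose denominator is at least $F(\delta,\theta_0)>0$. By Lemma 1 and (A.4),

$$
\widehat{\mathrm{FDR}}(t_m,\hat\theta)\to\bar\pi_0(\lambda)\,r,\qquad \mathrm{FDP}(t_m,\theta_0)\to\pi_0r.
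$$

With the subsequence and the numbers $t_m$ held fixed, the second limit holds at every point of $\Omega_0$. Bounded convergence therefore gives $\mathrm{FDR}(t_m,\theta_0)\to\pi_0r$ as well. In both cases the lower limit equals $\{\bar\pi_0(\lambda)-\pi_0\}r\ge0$. ∎

**Proof of Theorem 3.** Pass to a subsequence that realizes $\limsup_m\mathrm{FDP}(\hat t_\alpha,\hat\theta)$, and along which $\hat t_\alpha\to\tau$ and $\hat\lambda=\lambda$ is constant. By (2.4) and (A.4), Lemma 2 applies with $\theta_m=\hat\theta\to\theta_0$ and $a_m=\alpha/\hat\pi_0\to\alpha/\bar\pi_0(\lambda)$.

Part (ii) and (3.2) give $\tau\ge t_\lambda$, so $F(\tau,\theta_0)\ge F(t_\lambda,\theta_0)>0$. Lemma 1 and part (i) then give

$$
\mathrm{FDP}(\hat t_\alpha,\hat\theta)\to\frac{\pi_0F_0(\tau,\theta_0)}{F(\tau,\theta_0)}\le\frac{\pi_0\,\alpha}{\bar\pi_0(\lambda)}\le\alpha.
$$

This proves the almost sure bound. Since $0\le\mathrm{FDP}\le1$, Fatou's lemma gives the bound on the expectation. ∎

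## Appendix B: Comparison with the original conditions

Theorem 1 of [6] assumes conditions (C1)–(C9) of that paper, and Theorems 2 and 3 assume (C1)–(C10). We need only the following parts of them.

- **(C1)** $m_0/m\to\pi_0\in(0,1)$.
- **(C2)** For $j=1,2$, the empirical distribution functions of the $p_{ij}$, among the true nulls and among the nonnulls, converge pointwise almost surely to nonrandom limits.
- **(C3)** For rational $b\in[0,1]$, let $q_b(\theta)$ be the $b$-quantile of $F(\cdot,\theta)$. Then $R(q_b(\theta),\theta)/m$ and $V(q_b(\theta),\theta)/m_0$ are Lipschitz in $\theta$.
- **(C4)** $f_0(p_1,p_2)=f_0(1-p_1,1-p_2)$.
- **(C5)** $F_1(1/2,\theta)=1$ for all $\theta$.
- **(C6)** $F(\delta,\theta)>0$ for all $\delta>0$ and all $\theta$.
- **(C8)** The function $t\mapsto F_0(t,\theta)/F(t,\theta)$ has a nonzero derivative at $t^*(\theta)$.
- **(C9)** For each $\eta>0$ there is $\varepsilon>0$ such that $F(t^*(\theta),\theta)\le F(t^*(\theta_0),\theta_0)-\varepsilon$ whenever $|\theta-\theta_0|>\eta$.

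Conditions (C7) and (C10), which impose further continuity and Lipschitz bounds, are not used.

**Proposition 1.** *These conditions imply* (A1)–(A3), *and $F(\delta,\theta_0)>0$ for every $\delta>0$.*

*Proof.* The last assertion is part of (C6). Under (C4) the null law of $z_i$ is symmetric about the origin, which together with (C5) gives (A2).

By (C9), $\theta_0$ is the unique maximizer and the maximum is positive, so $t^*(\theta_0)>0$. Also $t^*(\theta_0)<1$, since $\alpha'<1$. At this interior point $F_0/F$ is at most $\alpha'$ and, by (C8), has a nonzero derivative. It therefore takes values below $\alpha'$ arbitrarily close by. This gives (A3).

In [6], the pointwise convergence (A1) is treated as an immediate consequence of (C1) and (C2); see display (A.1) there. As printed, (C2) concerns only the two margins, so we give a derivation that also uses (C3).

A Lipschitz function on an interval that takes finitely many values is constant. Hence the two ratios in (C3) equal their values at $\theta=0$, where (C1) and (C2) make them converge almost surely to constants. Taking expectations and using bounded convergence identifies these constants as $F(q_b(\theta),\theta)$ and $F_0(q_b(\theta),\theta)$. So (A1) holds at every $q_b(\theta)$, and it holds trivially at $t=0$ and $t=1$. Any $t$ lies between two such points whose $F$-values, and hence whose $\pi_0F_0$-values, are arbitrarily close. Monotonicity in $t$ now gives (A1). The same argument works if the quantiles in the condition on $V$ are taken to be those of $F_0$. ∎

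**Remark 2.** The proof shows how restrictive (C3) is when read literally: it makes the counts $R(q_b(\theta),\theta)$ identical in all directions. In contrast, (A1) holds for independent pairs under (C1), by the strong law of large numbers.
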